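\documentstyle[twocolumn,aps,prl]{revtex}
\begin{document}
\draft
\title{Critical behaviour at the smooth-filamental transition of
chaotically advected reacting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable reacting field in a chaotic flow is smooth or filamental according
to the sign of $\epsilon$, the sum of the flow and chemical Lyapunov
exponents. We determine its structure at and near $\epsilon=0$. At the
transition, typical slopes over a distance $r$ grow exponentially in
$\sqrt{\ln(1/r)}$, with a half-normal coefficient. We obtain the universal
scaling function of the critical window, an essential singularity of the
gradient on the smooth side, and the Gaussian correction to the H\"older law
on the filamental side. The results are proved for non-degenerate nonlinear
chemistry in periodic flows whose finite-time exponents fluctuate normally.
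For the random-phase sine flow they hold for every non-constant source.
\end{abstract}

A chemical or biological field that is maintained by sources and stirred by
a chaotic flow keeps a fading record of the path of each fluid parcel.
Neufeld, L\'opez and Haynes \cite{NLH} argued that its small-scale structure
is decided by $\epsilon=\lambda^F+\lambda^C$, where $\lambda^F>0$ and
$\lambda^C<0$ are the Lyapunov exponents of the flow and of the chemistry.
The field is smooth for $\epsilon<0$. For $\epsilon>0$ it is filamental, with
H\"older exponent $\alpha=|\lambda^C|/\lambda^F$. A similar criterion governs
generalized synchronization \cite{HOY}. Other work has related the anomalous
scaling of moments to large deviations of the stretching
\cite{Chertkov,Nam,NLHT,HLN}, and there are rigorous regularity results for
uniformly hyperbolic maps \cite{DGGJ}. Power laws, however, do not resolve
what happens at a typical point at the transition. This question has been
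answered for expanding circle maps when contraction balances stretching at
every step, and increments are then of order $r\sqrt{\ln(1/r)}$ \cite{LS}.
In a flow the balance holds only on average. The gradient is then a sum of
the kind called a critical perpetuity, whose limit laws are known for
independent coefficients \cite{HW,IMN}. The terms produced by a flow are
dependent, have both signs, and can cancel.

Here we show that the sum either telescopes or is as large, to logarithmic
accuracy, as its largest term. This leads to exact limit laws for the
gradient below the transition, Eq.~(\ref{smooth}), and for the increments of
the field in the critical window, Eq.~(\ref{window}). A separate argument
gives the increments above the transition, Eq.~(\ref{rough}), with the law of
\cite{NLH} as the leading term.

Without diffusion a parcel obeys
\begin{equation}
\dot x=v(x,t),\qquad \dot C=F(C,x),
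\end{equation}
where $x=(X,Y)$ lies on the unit torus and $v$ is incompressible and smooth in
space. We treat two classes of flows together. In the first, $v$ has period
one, the state is $z=x$, and $\mu$ is the normalised area on a chaotic region,
meaning an ergodic component of positive area with $\lambda^F>0$. The second
is the sine flow with random phases \cite{Pierre},
\begin{equation}
v=-U(\cos2\pi(Y-\phi),0),\quad v=-U(0,\cos2\pi(X-\phi)),
\label{sine}
\end{equation}
in alternate half periods. Here $U>0$ and a new independent uniform phase
$\phi$ is drawn every half period. The state $z$ then consists of $x$ and all
the phases, and $\mu$ is the product measure.

Let $T$ take the state one period {\em back} in time, let $f$ be the
corresponding map of positions, and let $x_k$ be the position of $T^kz$. For
any function $M$ we write $M^{(k)}(z)=M(z)M(Tz)\cdots M(T^{k-1}z)$. The letter
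$K$ denotes constants, $O_P$ and $o_P$ denote orders in probability, and
$\Rightarrow$ is convergence in distribution.

We begin with one species. Let $G(x,c)$ be the concentration of the parcel
that arrives at $x$ having had concentration $c$ one period earlier. We assume
that $G$ is $C^2$, preserves a compact interval of concentrations, and is
stable, $0<\partial_cG\le\theta<1$. All initial fields in that interval then
approach the unique solution of
\begin{equation}
C(z)=G(x,C(Tz)).
\label{field}
\end{equation}
Iteration gives $|C(y)-C(x)|\le K\sum_k\theta^k\min(1,K^k|y-x|)$, so $C$ is
uniformly H\"older with some exponent $\chi\in(0,1)$.

Let $e(z)$ be the unit Oseledets vector expanded by $f$. Let $e'(z)$ be the
contracted one, which points along the filaments. Define
\begin{eqnarray}
&&Df\,e(z)=\Lambda(z)e(Tz),\qquad M=\partial_cG,\nonumber\\
&&A=M\Lambda,\qquad g=\partial_xG\cdot e,
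\end{eqnarray}
with the derivatives of $G$ taken at $(x,C(Tz))$. The means of $\ln|\Lambda|$
and $\ln M$ are $\lambda^F$ and $\lambda^C$. We put
\begin{equation}
L_k=\ln|\Lambda^{(k)}|,\quad S_k=\ln|A^{(k)}|,\quad
V_k=\ln M^{(k)}+\alpha L_k .
\end{equation}
The sum $V_k$ has mean zero and equals $S_k$ at the transition. Our
statistical assumption is the following.

(B) The pair $(L_k,\ln M^{(k)})$ obeys the functional central limit theorem,
and the Brownian limit of $V_{[nt]}/\sqrt n$ has variance $\sigma^2t$ with
$\sigma>0$.

We shall prove (B) for the flow (\ref{sine}) and the chemistry (\ref{decay})
below. For Anosov maps it holds unless $V_k$ is bounded \cite{DP}.

To study the neighbourhood of the transition we take a $C^2$ family of maps
$G$ parametrised by $\epsilon$. In that case (B), $V_k$ and $\sigma$ refer to
$\epsilon=0$. Since (\ref{field}) is a contraction,
$\ln M=\ln M|_{\epsilon=0}+\epsilon\varphi+o(\epsilon)$ uniformly, where
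$\varphi$ is bounded and has mean one. By the ergodic theorem,
\begin{equation}
S_k=V_k+\epsilon k\,[1+o(1)]\qquad(k\to\infty,\ \epsilon\to0).
\label{drift}
\end{equation}

Both classes of flows also have the following product structure.

(P) Up to a null set, the state space is a countable union of pieces with two
coordinates, the history and the future of the parcel, in which $\mu$ is
equivalent to a product measure. For almost all pairs of states with the same
history, the values of $A\circ T^k$ and $g\circ T^k$ differ by
$O(e^{-\omega k})$ as $k\to\infty$, once the signs of $e$ are matched. The
same holds with $T^{-k}$ for pairs with the same future. The rate $\omega>0$
is fixed. The constants depend on the pair but not on small $\epsilon$.

For periodic flows the pieces are rectangles of local stable and unstable
manifolds. Property (P) follows from Pesin's stable manifold and absolute
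continuity theorems \cite{BP} and the H\"older continuity of $C$. For
(\ref{sine}), the history is $x_1$ with the phases before it, and the future
is $x_0$ with the phases after it. The displacement $x_1-x_0$ has a positive
density on a square and fixes the two remaining phases up to finitely many
choices, which gives the pieces. Equal histories have equal concentrations,
and their directions converge exponentially by Oseledets' theorem. Equal
futures have equal directions, and their concentrations converge like
$\theta^k$.

Consider first how gradients build up in time. Formal differentiation of
(\ref{field}) across the filaments gives the slope equation
\begin{equation}
u(z)=g(z)+A(z)u(Tz).
\label{slope}
\end{equation}
The slope produced during the last $n$ periods is
\begin{equation}
P_n(z)=\sum_{k=0}^{n-1}A^{(k)}(z)\,g(T^kz).
\end{equation}
We call the transition {\em degenerate} if (\ref{slope}) has a finite
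measurable solution at $\epsilon=0$. The sum then telescopes,
$P_n=u-A^{(n)}u\circ T^n$. We show later that this is exceptional. For a
non-degenerate transition we claim that, along any sequence
$\epsilon=\epsilon_n\to0$,
\begin{equation}
\frac1n\sum_{j<n}\mu\{|P_n|\le e^{S_j}\}\to0 .
\label{nocancel}
\end{equation}
The idea is that cancellation requires a function of the history to match a
function of the future at many intermediate times. The proof has three steps.

$i)$ {\em Slopes are rarely bounded.} For every $K$, the average of
$\mu\{|P_m|\le K\}$ over $m\le n$ tends to zero. Suppose not, and average the
laws of $(z,P_m(z))$ over $m\le n$, adding a point at infinity to the line of
slopes. Such measures, which have marginal $\mu$, are compact with respect to
bounded test functions that are measurable in $z$ and continuous in the slope.
Take a limit that gives positive mass to finite slopes, and let $\nu_z$ be its
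conditional laws. Since $P_{m+1}=g+A\,P_m\circ T$, and $A$, $g$ converge
uniformly, $\nu_z$ is the image of $\nu_{Tz}$ under $u\mapsto g+Au$ at
$\epsilon=0$. By ergodicity the mass of the finite slopes is a positive
constant. The midpoint of the set of medians of this finite part commutes with
affine maps. It therefore solves (\ref{slope}), a contradiction.

$ii)$ {\em Slopes have no preferred magnitude.} Put $Z_m^+=\ln(1+|P_m|)$ and
\[
q_m(K)=\max_c\mu\{|Z^+_m-c|\le K\}.
\]
We show that the average of $q_m(K)$ over $m\le n$ tends to zero. Suppose it
exceeds $2\kappa>0$ along a subsequence. By (B) there is an $l$ such that, for
$k\ge l$, no interval of length $4K+2$ contains $V_k$ with probability above
$\kappa^2$. Fix an integer $J\ge\kappa^{-2}$. Let $E_m$ be the event realising
$q_m$, intersected with $\{|P_m|\ge R\}$. We have
\begin{equation}
P_m=P_k+A^{(k)}\,P_{m-k}\circ T^k .
\label{split}
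\end{equation}
For $R$ and $n$ large and $k\le Jl$, this implies
$|Z_m^+-Z^+_{m-k}\circ T^k-V_k|\le1$ on $E_m\cap T^{-k}E_{m-k}$. Hence the
events $T^{-il}E_{m-il}$, $i=1,\dots,J$, have pairwise intersections of
measure at most $\kappa^2$. By step $i)$ their mean measure is at least
$3\kappa/2$ for some $m$. The Cauchy-Schwarz inequality for the sum of their
indicators gives $(3\kappa J/2)^2\le J+\kappa^2J^2$, which is false.

$iii)$ {\em History and future do not match.} Define
\[
Q_j(z)=\sum_{i=1}^j\frac{g(T^{-i}z)}{A^{(i)}(T^{-i}z)},\qquad
Z^-_j=\ln(1+|Q_j|).
\]
Equation (\ref{split}) reads $P_n=A^{(j)}\,(Q_j+P_{n-j})\circ T^j$. By the
invariance of $\mu$,
\begin{equation}
\mu\{|P_n|\le e^{S_j}\}\le\mu\{|Z^-_j-Z^+_{n-j}|\le\ln2\}.
\label{match}
\end{equation}
We now compare states as in Hopf's argument. If $z,z'$ have the same history,
then $A^{(k)}(z')/A^{(k)}(z)=\varrho+O(e^{-\omega k})$, with
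$\ln|\varrho|$ bounded uniformly in $\epsilon$. Also
$A^{(k)}(z)=O(e^{\omega k/2})$ for small $\epsilon$. Thus
$P_m(z')-\varrho P_m(z)$, and hence $Z_m^+(z')-Z^+_m(z)$, is bounded uniformly
in $m$ and $\epsilon$. The same holds for $Z_j^-$ when the futures agree.

On a piece in (P), evaluate $Z^+_m$ at one fixed typical future and $Z_j^-$ at
one fixed typical history. The resulting variables are independent under the
product measure. They differ from $Z^+_m$ and $Z^-_j$ by at most a finite
function of $z$ that does not depend on $m,j,\epsilon$. For two independent
variables, the probability of lying within $K$ of each other is at most the
largest probability that the first lies within $K$ of a constant. Keep finitely
many pieces, truncate the finite function, and use the equivalence of the
measures. It follows that for each $\kappa>0$ there are $K'$ and $\kappa'>0$
such that (\ref{match}) is below $\kappa$ whenever $q_{n-j}(K')<\kappa'$.
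Step $ii)$ now gives (\ref{nocancel}).

Let $\epsilon\sqrt n/\sigma\to\beta$, a finite number. By (B) and
(\ref{drift}), $S_{[nt]}/(\sigma\sqrt n)$ converges to $B_t+\beta t$, with $B$
a standard Brownian motion. The limit is continuous. So for any $\eta>0$ the
fraction of times $j<n$ at which $S_j$ is within $\eta\sqrt n$ of its maximum
is bounded away from zero in probability. By (\ref{nocancel}), with probability
tending to one $|P_n|>e^{S_j}$ at one of these times. In the other direction
$|P_n|\le Kn\exp\max_{k\le n}S_k$. Consequently
\begin{eqnarray}
&&\ln|P_n|=\max_{k\le n}S_k+o_P(\sqrt n),\nonumber\\
&&\frac{\ln|P_n|}{\sigma\sqrt n}\Rightarrow
\Xi_\beta\equiv\max_{0\le t\le1}(B_t+\beta t).
\label{growth}
\end{eqnarray}

On the smooth side, $\epsilon<0$, the series $P_\infty$ converges almost
everywhere and is the long-time limit of the gradient along $e$. Assume here
also that $\langle\max_{k\le n}|V_k|\rangle\le K\sqrt n$. Take
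$n=[R/\epsilon^2]$. By (\ref{growth}),
$|\epsilon|\ln|P_n|\Rightarrow\max_{t\le R}(\sigma B_t-t)$, which is positive
almost surely. Markov's inequality on dyadic blocks shows that
$V_k\le|\epsilon|k/4$ for all $k\ge n$, except with probability $K/\sqrt R$.
Then (\ref{drift}) gives $|P_\infty-P_n|\le K/|\epsilon|$, which is
negligible. As $R\to\infty$ the maximum becomes an exponential variable of mean
$\sigma^2/2$. Thus, {\em on approaching a non-degenerate transition from the
smooth side},
\begin{equation}
\mu\{|P_\infty|>e^{h/|\epsilon|}\}\to e^{-2h/\sigma^2},\qquad h>0 .
\label{smooth}
\end{equation}
Replacing $S_k$ by its mean, as in \cite{NLH}, would bound the gradient by
$K/|\epsilon|$. The typical gradient is in fact exponentially large in
$1/|\epsilon|$.

We turn to the spatial structure of the asymptotic field. Let
\[
\delta C=C(x+r\xi)-C(x),\qquad n=[\ln(1/r)/\lambda^F],
\]
where $\xi=\xi_1e+\xi_2e'$ is uniform in the unit disc and independent of $z$.
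Let $\Delta_k$ and $\delta_k$ be the differences in position and concentration
of the two parcels $k$ periods earlier. Fix a small $\eta>0$, put
$\rho_k=re^{L_k}$, and let $\tau$ be the first $k$ with
$\rho_k\ge e^{-\eta\sqrt n}$. By (B), $\tau=n+O_P(\sqrt n)$. We write
$\preceq$ for an inequality that holds up to a factor $e^{o_P(\sqrt n)}$,
uniformly in indices up to $\tau$.

For $j\le k$ we have $\rho_j\preceq\rho_k$. This follows from the continuity
of the Brownian limit if $k-j\le n^{3/4}$, and from the positive drift
otherwise. In the orthonormal frame containing $e$, the matrix $Df$ is
triangular with diagonal entries of moduli $|\Lambda|^{\pm1}$. Therefore
\[
\|Df^{k-j}(x_j)\|\le K\frac{\rho_k}{\rho_j}\sum_{i=j}^k
\frac{\rho_j^2}{\rho_i^2}\preceq\frac{\rho_k}{\rho_j}.
\]
Taylor's formula gives
\[
\Delta_k=Df^k\Delta_0+\sum_{j<k}Df^{k-j-1}(x_{j+1})\,O(|\Delta_j|^2).
\]
Since $\rho_k\le Ke^{-\eta\sqrt n}$, induction on $k\le\tau$ yields
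\begin{equation}
|\Delta_k|\preceq\rho_k,\qquad|\Delta_k-Df^k\Delta_0|\preceq\rho_k^2 .
\label{pair}
\end{equation}
From (\ref{field}) and the H\"older bound,
\begin{equation}
\delta_k=\tilde M_k\delta_{k+1}+\partial_xG\cdot\Delta_k+O(|\Delta_k|^2),
\label{recursion}
\end{equation}
where $\tilde M_k=M(T^kz)+O(|\Delta_k|^\chi)$. Up to time $\tau$, products of
the $\tilde M_k$ therefore equal those of $M$ to within a factor $1+o_P(1)$.

Suppose that $\epsilon\sqrt n/\sigma\to\beta$. Iterate (\ref{recursion}) up to
$\tau$ and split the sum at $m=[(1-\eta)n]$. For $k<m$ the $\rho_k$ are
exponentially small in $n$, while $S_k=O_P(\sqrt n)$, so the nonlinear
corrections vanish. The component $\xi_2$ contributes $O_P(r)$. The terms with
$m\le k<\tau$ are $\preceq re^{S_k}$, and the last term is at most
$KM^{(\tau)}\le Kre^{S_\tau+\eta\sqrt n}$. Hence
\begin{eqnarray}
&&\delta C/r=\xi_1P_m+O_P(1)+{\cal R},\nonumber\\
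&&|{\cal R}|\preceq\exp\Bigl(\eta\sqrt n+\max_{m\le k\le\tau}S_k\Bigr).
\label{increment}
\end{eqnarray}
Almost surely the maximum of $B_t+\beta t$ on $[0,1]$ is positive and exceeds
the value at $t=1$. By (\ref{growth}), the first term in (\ref{increment})
then dominates with a probability that tends to one as $r\to0$ and then
$\eta\to0$. Thus, {\em at a non-degenerate transition, if $r\to0$ with
$\epsilon\sqrt n/\sigma\to\beta$},
\begin{equation}
\frac{\ln(|\delta C|/r)}{\sigma\sqrt{\ln(1/r)/\lambda^F}}\Rightarrow\Xi_\beta .
\label{window}
\end{equation}
The law of this Brownian maximum is classical. With $\Phi$ the standard normal
distribution function,
\[
{\rm Prob}\{\Xi_\beta\le h\}=\Phi(h-\beta)-e^{2\beta h}\Phi(-h-\beta),
\quad h\ge0 .
\]
It does not depend on the flow or the chemistry, and it is half-normal at
$\epsilon=0$. The crossover from critical behaviour to either phase occurs at
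$\ln(1/r)\sim\lambda^F\sigma^2/\epsilon^2$.

Non-degeneracy is also necessary for (\ref{window}). If the sum telescopes,
then at $\epsilon=0$ Eq.~(\ref{increment}) gives $\delta C/r=O_P(1)$ on the
event $\max_{m\le k\le\tau}S_k<-2\eta\sqrt n$. Its probability is close to
$1/2$ for small $\eta$.

Now fix a chemistry with $\epsilon>0$ that satisfies (B), and put
$H=\alpha\ln r+V_n$. Since $S_k$ has positive drift,
$e^{S_k}\preceq e^{S_\tau}$ for $k\le\tau$. Then (\ref{recursion}) gives
$|\delta C|\preceq M^{(\tau)}=e^{V_\tau-\alpha L_\tau}$. As $\eta$ is
arbitrary,
\begin{equation}
\ln|\delta C|\le H+o_P(\sqrt n).
\label{upper}
\end{equation}

For the opposite bound we use the unstable manifolds of $f$. For almost every
$z$ they are curves $\gamma_z(s)=x+se+O(s^2)$ on which $\mu$ has absolutely
continuous conditional measures \cite{BP,LQ}. They can be parametrised so that
$f\gamma_z(s)=\gamma_{Tz}(\Lambda s)$ \cite{KK}. Follow the parcels at $x$ and
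$\gamma_z(s)$ forward in time for $k$ periods, and set
\[
W_k(z,s)=\delta_{-k}/M^{(k)}(T^{-k}z).
\]
Their distance is at most $|s|e^{-\lambda^Fk+o(k)}$, and
$\lambda^F>|\lambda^C|$. By (\ref{recursion}), $W_k$ therefore differs from
$W_{k-1}$ by exponentially small multiplicative and additive corrections. It
converges to a function $W(z,s)$ that is continuous in $s$.

Either $W$ vanishes identically or it is non-zero almost everywhere. Indeed,
products of $M$ along converging trajectories are comparable, so $W=0$ is an
equivalence relation on each curve. At most countably many classes have
positive length. By Lebesgue's density theorem, for almost every $z$ the set
$N_z=\{s:W(z,s)=0\}$ is either null or has density one at $s=0$. Since
$N_{Tz}=\Lambda N_z$, ergodicity selects the same alternative almost
everywhere. In the second case the fraction of any fixed interval occupied by
$N_{T^kz}$ tends to one. By stationarity it equals one, so $W\equiv0$.

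If $W\equiv0$, the recursion for $W_k$ gives
$|C(\gamma_z(s))-C(x)|\le K(z)|s|$ for $|s|\le1$. Along the stable manifolds of
$f$ such a bound always follows from (\ref{recursion}). Nearby points of a
Pesin block are joined by a short path with one leg on each kind of curve. So
$C$ is Lipschitz on sets of nearly full measure, and hence approximately
differentiable almost everywhere. We call such a field degenerate too.

Suppose instead that $W\ne0$. We first use the distance $r'=re^{-t}$, with $t$
uniform in $[0,\eta\sqrt n]$. The point $x+r'\xi$ may be replaced by
$\gamma_z(r'\xi_1)$. To see this, note that their separation starts as
$D_0=r'\xi_2e'+O(r^2)$. As in (\ref{pair}) it obeys
$|D_k|\preceq r+\rho_k\sum_{i<k}|D_i|$, so $|D_k|\preceq r$. Their
concentrations differ by $\preceq r+M^{(\tau)}r^\chi$, which is smaller than
$e^H$ by a power of $r$.

Let $j$ be the first time with $r'e^{L_j}\ge1$, and put
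$s=r'\xi_1\Lambda^{(j)}$. By definition,
\begin{equation}
C(\gamma_z(r'\xi_1))-C(x)=M^{(j)}(z)\,W_j(T^jz,s).
\label{leaf}
\end{equation}
Here $s=O_P(1)$ has a bounded density given $z$ and $t$, and
$j=n+O_P(\sqrt n)$. Given $z$, each value of $j$ has probability at most
$K/(\eta\sqrt n)$. Sum over $|j-n|\le R\sqrt n$ and use the invariance of
$\mu$. On that event the law of $(T^jz,s)$ is at most $KR/\eta$ times
$\mu\times ds$. So $|W_j|$ in (\ref{leaf}) is bounded away from zero in
probability. Moreover $\ln M^{(j)}=H-\alpha t+o_P(\sqrt n)$.

Let $\Pi(r,\Theta)$ be the probability that $|\delta C|\le\Theta(z)$ at
distance $r$, and take $\Theta=e^{H-2\eta\sqrt n}$. We have shown that
$\Pi(r',2\Theta)\to0$ on average over $t$. We return to the distance $r$ by the
inequality
\begin{equation}
\Pi(r,\Theta)^2\le K\,\Pi(r',2\Theta),\qquad r'\le r .
\label{scales}
\end{equation}
To prove it, let $\Omega_y$ be the set of $x$ in the chaotic region with
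$|x-y|\le r$ and $|C(x)-C(y)|\le\Theta(x)$. Divide it into $O(r^2/r'^2)$ cells
of diameter $r'$. The pairs $x,x'\in\Omega_y$ in a common cell have measure at
least $(r'/r)^2|\Omega_y|^2/K$. At least half of them have
$\Theta(x)\ge\Theta(x')$, and hence $|C(x)-C(x')|\le2\Theta(x)$. Each pair
arises from a set of $y$ of area at most $\pi r^2$. Integration over $y$, and
over any random phases, gives (\ref{scales}) by Cauchy-Schwarz.

It follows that (\ref{upper}) is an equality. Thus {\em every non-degenerate
field with $\epsilon>0$ satisfies}
\begin{equation}
\frac{\ln|\delta C|-\alpha\ln r}{\sigma\sqrt{\ln(1/r)/\lambda^F}}
\Rightarrow B_1 .
\label{rough}
\end{equation}
This proves the H\"older law of \cite{NLH} in probability and gives its first
correction. A Gaussian form is what the multifractal picture of \cite{NLHT}
suggests when cancellations are ignored.

As an example take the flow (\ref{sine}) with
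\begin{equation}
\dot C=a(x)-b(C),
\label{decay}
\end{equation}
where $a$ and $b$ are $C^2$, $b'$ has a positive lower bound, and $a$ is
{\em any non-constant source}. The linear decay of \cite{NLH} is the family
$b(C)=(\lambda^F-\epsilon)C$. We verify all the assumptions.

The phases measured from the position of the parcel are independent and
uniform. So $x_k$ is a random walk that mixes exponentially, and the Jacobians
are independent products of two shears whose support generates $SL(2,{\bf R})$.
By the theorems of Furstenberg and Le Page \cite{BL}, $\lambda^F>0$ and the law
of the direction $e$ has no atoms and full support. Moreover
$\langle\ln|Df^k\zeta|\rangle-k\lambda^F$ converges exponentially to a function
$\psi(\zeta)$, equal to $\ln|\zeta|$ plus a continuous function of direction.
The dependence of $\ln M$ on remote steps is exponentially small. Hence the
centred sums $L_k$ and $\ln M^{(k)}$ are martingales with stationary
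square-integrable increments, up to terms bounded in mean square
\cite{HH}. This gives the functional limit theorem, and Doob's inequality gives
the bound used for (\ref{smooth}).

The remaining checks use one symmetry. Reflecting a phase about the position of
the parcel preserves $\mu$, the trajectory and the concentration, but reverses
the shear that the parcel feels. Apply this to a horizontal shear. In the
martingale increment of $V_k$, only the term $\alpha\psi(Df\,e)$ changes. So
$\sigma=0$ would imply
$\psi(\zeta_1+t\zeta_2,\zeta_2)=\psi(\zeta_1-t\zeta_2,\zeta_2)$ for all $\zeta$
and small $t$. Then $\psi(\zeta_1,1)$ would be constant, contrary to its
logarithmic growth. This proves (B).

Suppose now that (\ref{slope}) has a solution $u$ at $\epsilon=0$. Consider the
infimum over $K$ of the upper density of $\{k:S_k\le-K\}$. It is invariant, and
its mean is at least $1/2$ by (B) and Fatou's lemma, so it is at least $1/2$
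almost surely. Take three states with the same $x$ and earlier phases, and with
independent later phases. Their $S_k$ differ by bounded amounts, and
$P_k=p_k\cdot e$ with a common vector $p_k$. By the ergodic theorem there is a
sequence of $k$ on which $S_k\to-\infty$ and $u\circ T^k$ is bounded for all
three. On this sequence $p_k\cdot e\to u$. The first two directions determine
the limit of $p_k$, and hence $u$ for the third. So $u=p\cdot e$, where $p$
depends only on $x$ and the earlier phases. For a degenerate field with
$\epsilon>0$, the approximate gradient is such a vector $p$.

In both cases we also have $u=-Q_k+(u/A^{(k)})\circ T^{-k}$. Take two states
with the same $x$, $C$ and later phases, and with conditionally independent
earlier phases. They share $Q_k$ and the denominator. Choosing as above a
sequence on which the denominator diverges, we find that they share $u$. Since
the law of $e$ has no atoms, $p$ is a function of $x$ and $C$ alone. It is
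therefore unchanged when a shear is reversed.

Equation (\ref{slope}) holds for almost every $e$, so $p$ evolves as a
gradient. During a horizontal shear with local velocity $w$ and shear rate
$w'$,
\[
\dot p_X=a_X-b'p_X,\qquad\dot p_Y=a_Y-b'p_Y-w'p_X .
\]
The following half period acts injectively on $p$, so $p_Y$ at the end of this
shear cannot depend on the sign of $w'$. With $I(t)=\exp\int_0^tb'(C)\,dt'$,
this means
\[
\frac{p_X(0)}2+\int_0^{1/2}\Bigl(\frac12-t\Bigr)I(t)\,a_X(X+wt,Y)\,dt=0 .
\]
The velocity $w$ is independent of the initial values and has a positive
density on $(-U,U)$. We may thus differentiate at $w=0$, which gives
$|a_{XX}|\le K|a_X|$ everywhere. But $a_X$ has a zero on every horizontal
circle, so $a_X\equiv0$ by Gronwall's inequality. The vertical shear likewise
gives $a_Y\equiv0$. Hence only constant sources are degenerate, and
(\ref{smooth}), (\ref{window}) and (\ref{rough}) hold for all the others.

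For a periodic flow, degenerate transitions are exceptional in the sense of
Baire. Consider the critical maps $G$ that take the concentration interval into
its interior, with the $C^2$ topology. (All of them occur if $F$ may depend
periodically on time.) In any open set of these on which (B) holds, the
degenerate maps form a meagre set. To see this, put $j=[n/2]$. The event
\[
S_j\ge3\sigma\sqrt n,\quad S_n\le0,\quad
\max_{k\le n}S_k\le S_j+\sigma\sqrt n/2
\]
has a universal limiting probability $\kappa_0>0$. Every degenerate $G$ lies in
one of the closed sets ${\cal D}_K$, $K=1,2,\dots$, defined by
$\mu\{|P_n|>K(1+e^{S_n})\}\le\kappa_0/4$ for all $n$. We show that these have
no interior.

Take a randomly shifted grid of mesh $d\sim e^{-\sigma\sqrt n}$. Add to $G$, in
each cell, a bump of height $d^3$ with an independent random sign. Use a fixed
profile whose directional derivatives vanish only on null sets. This changes
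$G$ by $O(d)$ in $C^2$, and $C$ and $M$ by $O(d^3)$. Restore criticality by
adding an $O(d^3)$ multiple of $c-\bar C(fx)$, where $\bar C$ is a fixed smooth
function close to $C$. This is possible because that term changes $\lambda^C$
at a rate close to $\langle1/M\rangle>0$.

With probability tending to one, $x_j$ is the only $x_k$, $k\le n$, in its
cell. For otherwise, apart from orbits passing very near a boundary, its
itinerary through a fixed fine partition would be repeated for a length
proportional to $\sqrt n$. The entropy is positive by Pesin's formula
\cite{BP}, so in either direction of time an itinerary recurs only after a time
exponential in its length \cite{OW}. Reversing the sign in that cell therefore
changes $P_n$ by an amount of order $d^2e^{S_j}$, with an error
$O(n^2d^3e^{\max S_k})$. On the above event the change dominates the error and
diverges. So $|P_n|>K(1+e^{S_n})$ with probability at least
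$\kappa_0/2-o(1)$, and some choice of grid and signs leaves ${\cal D}_K$.

The critical laws extend to $N>1$ species with one slowest mode. Let $G$
preserve a compact convex set, with $\|\partial_cG\|\le\theta<1$ in some norm.
Suppose that the matrices $M=\partial_cG$ map a fixed proper cone into its
interior. This covers stable, strictly cooperative reactions, and weak spatial
forcing of a stable equilibrium whose leading eigenvalue is real and simple.
Contraction of the projective metric \cite{Ruelle} gives a unit covector $\ell$
and a positive scalar $\hat M$ with
\[
\ell(z)M(z)=\hat M(z)\,\ell(Tz),\qquad\|M^{(k)}\|\le K\hat M^{(k)} .
\]
They are differentiable in $\epsilon$ and depend exponentially weakly on remote
times, so (P) persists. The mean of $\ln\hat M$ is the largest chemical
exponent.

Now $\ell P_n$ is a scalar sum with $A=\hat M\Lambda$ and with $\ell g$ in
place of $g$. We impose the same assumptions on this sum. Then (\ref{growth})
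holds for $\ell P_n$, which bounds $|P_n|$ from below. All the upper bounds
follow from $\|M^{(k)}\|\le K\hat M^{(k)}$. In particular, telescoping shows
that a product of the $\tilde M_i$ differs from $M^{(k)}$ by at most
$K\hat M^{(k)}\sum_{i<k}|\Delta_i|^\chi$, so (\ref{increment}) is unchanged.
Thus (\ref{smooth}) and (\ref{window}) hold for the norms of the vectors
$P_\infty$ and $\delta C$.

We have not treated molecular diffusion or a complex pair of slowest chemical
modes. For general periodic flows (B) remains an assumption. We have not proved
it for the sine flow with fixed phases, where trapping near KAM tori could
change the scaling.

\end{document}
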